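\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A short proof of the limit theorem for matching estimators\\ with a fixed number of matches}
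\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Han proved that the nearest-neighbor matching estimator of the average treatment effect, with a fixed number of matches and its bias removed, is asymptotically normal with an explicit variance. This paper gives a short, self-contained proof. We show that the numbers of times two given units serve as matches have bounded moments and converge jointly to independent mixed Poisson variables. The limit of the mean of the Abadie--Imbens normalizing statistic, and its concentration around that mean, then follow together. The only condition placed on the covariate distribution is that it has a density.
\end{abstract}

\section{Introduction}

Let $X\in\R^d$ be a vector of covariates, $W\in\{0,1\}$ a treatment indicator, and $Y(0),Y(1)$ the potential outcomes. The aim is to estimate the average treatment effect
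\[
\tau:=\E\{Y(1)-Y(0)\}
\]
from $n$ independent copies of $(Y(W),X,W)$.

The nearest neighbor (NN) matching estimator $\hat\tau_M$ replaces each unobserved outcome by an average over the $M$ closest units of the other arm. For fixed $M$, \citet{AI06} showed that $V_M^{-1/2}\sqrt n(\hat\tau_M-B_M-\tau)$ is asymptotically standard normal, where $B_M$ is a bias term and $V_M$ is a random normalizer. \citet{CH24} determined the limit of $V_M$ in every dimension. Their result, stated precisely in Section~\ref{sec:theory}, is the subject of this paper.

\begin{theorem}[Main theorem, informal]\label{thm:informal}
Fix $M$. Under mild conditions there is an explicit constant $\sigma^2_{M,d}$ such that
\begin{enumerate}
\item[(i)] $\E[V_M]\to\sigma^2_{M,d}$;
\item[(ii)] $V_M-\E[V_M]\to0$ in probability;
\item[(iii)] $\sqrt n(\hat\tau_M-B_M-\tau)\to\cN(0,\sigma^2_{M,d})$ in distribution.
\end{enumerate}
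\end{theorem}

Up to an additive constant, $V_M$ is an average of $n$ exchangeable terms. Its mean and variance are therefore determined by the joint law of two of them, and we find the limit of that law. One geometric fact does the work: $M$ units from the same arm as unit $i$, lying in a narrow cone with apex $X_i$, prevent every farther unit in that cone from choosing $i$ as a match. This bounds the moments of the number of times $i$ is chosen. It also makes that number depend, with high probability, only on a window of width of order $n^{-1/d}$ around $X_i$. In two such windows the sample is asymptotically a pair of independent Poisson processes.

\subsection{Related literature}

The proof of \citet{CH24} treats the three parts of Theorem~\ref{thm:informal} separately. For (i), it extends \citet{DGLW17} by analyzing, near zero, the density of the mass of a union of two random balls and several associated conditional densities. For (ii), it compares covariances within and across arms, using Lipschitz continuity and a bound on the diameters of cells. For (iii), it uses the martingale representation of \citet{AI12}. The necessary moment bounds come from \citet{AI06,AI16}. In a panel setting, \citet{LV26} control the fluctuations of sums of squared match counts by perturbing one observation, but they still rely on Chen and Han for the limiting constant and on Abadie and Imbens for the moments. Here the two lemmas of Section~\ref{sec:mainproof} take the place of the density analysis, the separate concentration argument and the imported moment bounds. Part (iii) then takes a few lines.

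The techniques are not new. Cone coverings go back to \citet{Stone77}, and \citet{GR23} combine them with overlap to bound moments of match counts. Proving a law of large numbers by Poisson approximation at two points, followed by uniform integrability, is the method of \citet{PY03} and \citet{Penrose07}. Their general theorems concern marks that are independent of location, whereas treatment depends on the covariates. \citet[Section~2]{Penrose07} notes, without details, that the method extends to several samples. We do not invoke these theorems, and we replace their coupling by one explicit formula, \eqref{eq:poisson}. \citet{SBBP24} brought the related theory of stabilization to matching estimators; their normal approximation is to the efficient limit of \citet{LDH23} and requires $M\to\infty$. For $M=1$, the Poisson description of the constant in Section~\ref{sec:voronoi} is classical \citep{Gilbert62,DGLW17}.

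\subsection{Notation and set-up}

We keep the notation of \citet{CH24} where possible. Put $[n]=\{1,\dots,n\}$ and $Y=Y(W)$, and write the data as $(Y_i,X_i,W_i)$, $i\in[n]$. For $w=0,1$, let
\[
\mu_w(x)=\E[Y\mid X=x,W=w],\qquad \sigma_w^2(x)=\var(Y\mid X=x,W=w),
\]
and $e_w(x)=\P(W=w\mid X=x)$. Thus $e_1$ is the propensity score and $e_0=1-e_1$. Set
\[
\tau(x)=\mu_1(x)-\mu_0(x),\qquad \rho_w(x)=\frac{1-e_w(x)}{e_w(x)},\qquad \varepsilon_i=Y_i-\mu_{W_i}(X_i).
\]
Lebesgue measure on $\R^d$ is $\lambda$, the Euclidean norm is $\|\cdot\|$, and $|S|$ is the cardinality of $S$. Finally,
\[
\Ball_z:=\{y\in\R^d:\|y-z\|<\|z\|\}
\]
is the open ball with center $z$ whose boundary passes through the origin.

\section{Nearest neighbor matching}

The set $\cJ_M(i)$ of matches of unit $i$ consists of the $M$ units closest to $X_i$ among those with $W_j\neq W_i$, or of all such units if there are fewer than $M$. Under the assumptions below, ties have probability zero. The estimator and its bias term are
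\begin{align*}
\hat\tau_M&=\frac1n\sum_{i=1}^n(2W_i-1)\Big\{Y_i-\frac1M\sum_{j\in\cJ_M(i)}Y_j\Big\},\\
B_M&=\frac1n\sum_{i=1}^n\frac{2W_i-1}{M}\sum_{j\in\cJ_M(i)}\big\{\mu_{1-W_i}(X_i)-\mu_{1-W_i}(X_j)\big\}.
\end{align*}
The match count of unit $i$ is $K_M(i):=|\{j\in[n]:i\in\cJ_M(j)\}|$.

\section{Theory}\label{sec:theory}

We work under four assumptions.

\begin{assumption}\label{a:iid}
The vectors $(Y_i(0),Y_i(1),X_i,W_i)$, $i\in[n]$, are independent copies of $(Y(0),Y(1),X,W)$.
\end{assumption}

\begin{assumption}\label{a:overlap}
Given $X$, the treatment $W$ is independent of $(Y(0),Y(1))$. For some $\eta>0$, we have $\eta\le e_1(X)\le1-\eta$ almost surely.
\end{assumption}

\begin{assumption}\label{a:density}
$X$ has a Lebesgue density $f_X$.
\end{assumption}

\begin{assumption}\label{a:moments}
$\E[Y(w)^2]<\infty$ for $w=0,1$. For some $\bar c<\infty$, we have $\E[|Y-\mu_W(X)|^3\mid X,W]\le\bar c$ almost surely.
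\end{assumption}

These follow from Assumptions 3.1--3.5 of \citet{CH24}. In particular, their uniform bound on $\E[Y^4\mid X,W]$, together with Assumption~\ref{a:overlap}, gives Assumption~\ref{a:moments}. We do not use their conditions on the support of $X$, on the bounds and continuity of the densities, or on Lipschitz continuity, nor their lower bound on $\sigma_w^2$.

Under our assumptions $\tau=\E[\tau(X)]$ and $\sigma_W^2(X)\le\bar c^{\,2/3}$. With probability tending to one, both arms have at least $M$ units. On that event, substituting $Y_i=\mu_{W_i}(X_i)+\varepsilon_i$ gives the decomposition of \citet{AI06},
\begin{equation}\label{eq:decomp}
\sqrt n(\hat\tau_M-B_M-\tau)=\Delta_n+\sum_{i=1}^n\zeta_i,
\end{equation}
where
\[
\Delta_n=\frac1{\sqrt n}\sum_{i=1}^n\{\tau(X_i)-\tau\},\qquad
\zeta_i=\frac{2W_i-1}{\sqrt n}\Big\{1+\frac{K_M(i)}M\Big\}\varepsilon_i .
\]
Their normalizer is $V_M:=V^{\tau(X)}+V^E$, with
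\[
V^{\tau(X)}=\var\{\tau(X)\},\qquad V^E=\frac1n\sum_{i=1}^n\xi_i,\qquad
\xi_i=\Big\{1+\frac{K_M(i)}M\Big\}^2\sigma^2_{W_i}(X_i).
\]

\begin{theorem}[Main theorem]\label{thm:main}
Let Assumptions \ref{a:iid}--\ref{a:moments} hold, and fix $M\ge1$. With $\alpha=\alpha(M,d)$ the distribution-free constant of Section~\ref{sec:voronoi}, put
\begin{equation}\label{eq:sigma}
\sigma^2_{M,d}:=V^{\tau(X)}+\frac1{M^2}\sum_{w=0}^1\E\Big[\sigma_w^2(X)\Big\{\frac{\alpha}{e_w(X)}+(\alpha-M^2-M)e_w(X)+2M^2+M-2\alpha\Big\}\Big].
\end{equation}
\begin{enumerate}
\item[(i)] $V_M\to\sigma^2_{M,d}$ in $L^2$. In particular, $\E[V_M]\to\sigma^2_{M,d}$ and $V_M-\E[V_M]\to0$ in probability.
\item[(ii)] $\sqrt n(\hat\tau_M-B_M-\tau)\to\cN(0,\sigma^2_{M,d})$ in distribution.
\item[(iii)] If a statistic $\hat B_M$ satisfies $\sqrt n(\hat B_M-B_M)\to0$ in probability, then $\hat\tau_M^{\rm bc}:=\hat\tau_M-\hat B_M$ satisfies $\sqrt n(\hat\tau_M^{\rm bc}-\tau)\to\cN(0,\sigma^2_{M,d})$ in distribution.
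\end{enumerate}
\end{theorem}

\citet[Theorem 2]{AI11} prove that, under their smoothness conditions, their series-regression correction satisfies $\sqrt n(\hat B_M-B_M)\to0$ in probability. Theorem~\ref{thm:main} therefore contains both parts of Theorem 3.2 of \citet{CH24}, as well as their Theorem 1.1.

\begin{remark}
Let $\sigma^2_{\rm eff}=V^{\tau(X)}+\sum_w\E[\sigma_w^2(X)/e_w(X)]$ be the efficiency bound of \citet{Hahn98}. Rearranging \eqref{eq:sigma} gives
\[
\sigma^2_{M,d}-\sigma^2_{\rm eff}=\sum_{w=0}^1\E\Big[\sigma_w^2(X)\Big\{\frac{1-e_w(X)}{M}+\Big(\frac{\alpha}{M^2}-1\Big)\frac{(1-e_w(X))^2}{e_w(X)}\Big\}\Big].
\]
By Theorem~\ref{thm:alpha}(i), the term in braces lies between $0$ and $1/\{Me_w(X)\}$. Hence $\sigma^2_{\rm eff}\le\sigma^2_{M,d}\le(1+1/M)\sigma^2_{\rm eff}$ in every dimension. This confirms the first conjecture in Remark 3.1 of \citet{CH24}, that $\sigma^2_{M,d}\to\sigma^2_{\rm eff}$ as $M\to\infty$. \citet{LV26} discuss the corresponding efficiency gap for panel data.
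\end{remark}

\section{Measures of high-order Voronoi cells}\label{sec:voronoi}

We place the unit of interest at the origin. Below, $S$ stands for the other units of its arm and $S'$ for the opposite arm.

\begin{definition}[Catchment area]
For locally finite sets $S,S'\subset\R^d$, let
\[
\cA_M(S):=\{z\in\R^d:|S\cap\Ball_z|<M\},\qquad \kappa(S,S'):=|S'\cap\cA_M(S)|.
\]
\end{definition}

A unit at $z$ has the origin among its $M$ matches exactly when fewer than $M$ points of $S$ are closer to it, that is, when $z\in\cA_M(S)$. So, almost surely,
\begin{equation}\label{eq:K}
K_M(i)=\kappa\big(\{X_j-X_i:j\ne i,\ W_j=W_i\},\ \{X_j-X_i:W_j\ne W_i\}\big).
\end{equation}
The value of $\kappa$ does not change when both sets are dilated by the same factor.

\begin{definition}[The variance constant]
With $\Pi$ a Poisson process of unit intensity on $\R^d$, let
\[
\alpha(M,d):=\E\big[\lambda(\cA_M(\Pi))^2\big].
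\]
\end{definition}

\citet{CH24} define this constant by the sum \eqref{eq:CH} below, whose ingredients are as follows. For a unit vector $\bar1$ and $D$ uniform on the unit ball,
\[
T=\frac{\lambda(\Ball_{\bar1}\cup\Ball_D)}{\lambda(\Ball_{\bar1})},\qquad \alpha(d)=\E\Big[\frac{2}{T^2}\Big].
\]
For independent draws $Z_1,Z_2$ from a law $\nu$, put $L_a=\nu(\Ball_{Z_a})$ and $L=\nu(\Ball_{Z_1}\cup\Ball_{Z_2})$. Then
\begin{equation}\label{eq:c}
c_{ijk}(d)=\lim_{t\downarrow0}\E\Big[\Big(1-\frac{L_1}L\Big)^i\Big(1-\frac{L_2}L\Big)^j\Big(\frac{L_1+L_2}L-1\Big)^k\ \Big|\ L=t\Big].
\end{equation}
Their $c_{ijk}(d)$ is the value that this limit takes for every admissible law, so any one law specifies it. We take $\nu$ uniform on a cube of unit volume with the origin in its interior. The existence of the limit for this law is shown in the proof.

\begin{theorem}\label{thm:alpha}
For all $M,d\ge1$, the following hold.
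\begin{enumerate}
\item[(i)] $\E[\lambda(\cA_M(\Pi))]=M$ and $M^2\le\alpha(M,d)\le M^2+M$.
\item[(ii)] The two definitions agree:
\begin{equation}\label{eq:CH}
\alpha(M,d)=\alpha(d)\sum_{i+k<M,\ j+k<M}\frac{c_{ijk}(d)\,(i+j+k+1)!}{i!\,j!\,k!}.
\end{equation}
\item[(iii)] $\alpha(1,d)=\alpha(d)$ and $\alpha(M,1)=M(2M+1)/2$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} uses only part (i). The other parts connect our constant to the earlier formulas. For $M=1$, the bounds in (i) appear in \citet{DGLW17}.

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:alpha}}

Write $\cA=\cA_M(\Pi)$. For $z=(z_1,z_2)\in\R^{2d}$, put $v_a=\lambda(\Ball_{z_a})$ and $v=\lambda(\Ball_{z_1}\cup\Ball_{z_2})$.

\medskip\noindent\textbf{Step 1: part (i).}
Let $G$ have the $\mathrm{Gamma}(M,1)$ law. Since $|\Pi\cap\Ball_{z_1}|$ is Poisson with mean $v_1$, we have $\P(z_1\in\cA)=\P(G>v_1)$. The map $z_1\mapsto v_1$ carries $\lambda$ to Lebesgue measure on $(0,\infty)$. By Fubini's theorem, $\E[\lambda(\cA)]=\E[G]=M$ and
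\[
\alpha(M,d)=\int_{\R^{2d}}\P(z_1,z_2\in\cA)\dif z\le\int_0^\infty\!\!\int_0^\infty\P(G>\max\{v_1,v_2\})\dif v_1\dif v_2=\E[G^2]=M^2+M.
\]
The lower bound is Jensen's inequality.

\medskip\noindent\textbf{Step 2: part (ii).}
The sets $\Ball_{z_2}\setminus\Ball_{z_1}$, $\Ball_{z_1}\setminus\Ball_{z_2}$ and $\Ball_{z_1}\cap\Ball_{z_2}$ are disjoint, with volumes $v-v_1$, $v-v_2$ and $v_1+v_2-v$. Summing over the numbers $i,j,k$ of points of $\Pi$ in them gives
\[
\P(z_1,z_2\in\cA)=\sum_{i+k<M,\ j+k<M}p_{ijk}(z)\,\frac{v^{i+j+k}\exp(-v)}{i!\,j!\,k!},
\]
where $p_{ijk}=(1-v_1/v)^i(1-v_2/v)^j\{(v_1+v_2)/v-1\}^k$. Dilating $z$ by $t^{1/d}$ multiplies $v$ by $t$ and leaves $p_{ijk}$ unchanged. Thus
\begin{equation}\label{eq:scaling}
\int_{\{v\le t\}}p_{ijk}\dif z=t^2m_{ijk},\qquad m_{ijk}:=\int_{\{v\le1\}}p_{ijk}\dif z .
\end{equation}
In other words, $v$ carries the measure $p_{ijk}\dif z$ to $2m_{ijk}\,t\dif t$. Integrating, we obtain
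\[
\alpha(M,d)=\sum_{i+k<M,\ j+k<M}\frac{2m_{ijk}\,(i+j+k+1)!}{i!\,j!\,k!}.
\]
It remains to check that $2m_{000}=\alpha(d)$ and $m_{ijk}/m_{000}=c_{ijk}(d)$.

For the first identity, restrict to $\|z_2\|\le\|z_1\|$ and double. Given $z_1$ with $v_1=s$, the point $z_2$ ranges over a ball of volume $s$. When $z_2$ is uniform on that ball, $v$ has the law of $sT$. So $m_{000}=2\int_0^\infty s\,\P(sT\le1)\dif s=\E[T^{-2}]$.

For the second, note that the balls $\Ball_y$ increase as $y$ moves outward along a ray. Small $\nu$-mass therefore forces $\Ball_y$ to lie inside the cube, where mass equals volume. Hence, for small $t$, \eqref{eq:scaling} gives $\E[p_{ijk}(Z_1,Z_2)\ind\{L\le t\}]=t^2m_{ijk}$ and $\P(L\le t)=t^2m_{000}$. The conditional expectation in \eqref{eq:c} is thus equal to $m_{ijk}/m_{000}$ for small $t$.

\medskip\noindent\textbf{Step 3: part (iii).}
For $M=1$, the sum in \eqref{eq:CH} has the single term $c_{000}(d)=1$. For $d=1$, $\cA$ is the interval between the midpoints of the segments joining the origin to the $M$th point of $\Pi$ on each side. So $2\lambda(\cA)$ is $\mathrm{Gamma}(2M,1)$, with second moment $2M(2M+1)$. \qed

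\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Take $\Pi$ independent of $(X,W)$. Given $(X,W,\Pi)$, let $N$ be Poisson with mean $\rho_W(X)\lambda(\cA_M(\Pi))$. We use two lemmas, both proved in Section~\ref{sec:lemmas}.

\begin{lemma}[Moments]\label{lem:moments}
For every $q\ge1$, $\sup_n\E[K_M(1)^q]<\infty$.
\end{lemma}

\begin{lemma}[Joint limit]\label{lem:limit}
Let $(X',W',N')$ be an independent copy of $(X,W,N)$. For every bounded measurable $\phi$,
\[
\E\big[\phi\big(X_1,W_1,K_M(1),X_2,W_2,K_M(2)\big)\big]\to\E\big[\phi(X,W,N,X',W',N')\big].
\]
\end{lemma}

\noindent\textbf{Step 1: convergence of $V^E$.}
Let $\xi=(1+N/M)^2\sigma_W^2(X)$. By Lemma~\ref{lem:limit}, $(\xi_1,\xi_2)$ converges in distribution to a pair of independent copies of $\xi$. By Lemma~\ref{lem:moments}, $\xi_1$ and $\xi_1\xi_2$ are bounded in $L^2$, and hence uniformly integrable. Therefore $\E[\xi_1]\to\E[\xi]$ and $\E[\xi_1\xi_2]\to\E[\xi]^2$. By exchangeability,
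\[
\E\big[(V^E-\E\xi)^2\big]=\frac1n\E\big[(\xi_1-\E\xi)^2\big]+\frac{n-1}n\E\big[(\xi_1-\E\xi)(\xi_2-\E\xi)\big]\to0.
\]

\noindent\textbf{Step 2: the value of the limit.}
Given $(X,W)$, the variable $N$ has mean $M\rho_W(X)$, by Theorem~\ref{thm:alpha}(i), and $N(N-1)$ has mean $\alpha\rho_W(X)^2$. Consequently,
\[
\E[\xi]=\sum_{w=0}^1\E\Big[\sigma_w^2(X)\,e_w(X)\Big\{1+\Big(2+\frac1M\Big)\rho_w(X)+\frac{\alpha}{M^2}\rho_w(X)^2\Big\}\Big].
\]
Substituting $\rho_w=(1-e_w)/e_w$ gives $V^{\tau(X)}+\E[\xi]=\sigma^2_{M,d}$. This proves (i).

\medskip\noindent\textbf{Step 3: asymptotic normality.}
Let $\cF$ be the $\sigma$-field generated by $(X_i,W_i)_{i\in[n]}$. Given $\cF$, the $\zeta_i$ in \eqref{eq:decomp} are independent and centered, with variances $\xi_i/n$. A centered variable $\zeta$ with variance $s^2$ satisfies
\[
|\E\exp(\im t\zeta)-\exp(-t^2s^2/2)|\le|t|^3\,\E|\zeta|^3 ,
\]
as one sees by expanding both characteristic functions to second order and using $s^3\le\E|\zeta|^3$. Also, $|\prod a_i-\prod b_i|\le\sum|a_i-b_i|$ for complex numbers of modulus at most one. Hence, by Lemma~\ref{lem:moments},
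\[
\E\Big|\E\Big[\exp\Big(\im t\sum_{i=1}^n\zeta_i\Big)\Big|\cF\Big]-\exp(-t^2V^E/2)\Big|\le\frac{\bar c\,|t|^3}{\sqrt n}\,\E\Big[\Big\{1+\frac{K_M(1)}M\Big\}^3\Big]\to0.
\]
Now $\Delta_n$ is $\cF$-measurable, and $V^E\to\E[\xi]$ in $L^2$. Applying the classical central limit theorem to $\Delta_n$, we get
\[
\E\exp\Big\{\im t\Big(\Delta_n+\sum_{i=1}^n\zeta_i\Big)\Big\}=\exp(-t^2\E[\xi]/2)\,\E\exp(\im t\Delta_n)+o(1)\to\exp(-t^2\sigma^2_{M,d}/2).
\]
With \eqref{eq:decomp} this proves (ii), and (iii) follows by Slutsky's theorem. \qed

\section{Proofs of the remaining results}\label{sec:lemmas}

By compactness of the unit sphere, $\R^d\setminus\{0\}$ is covered by finitely many open circular cones $C_1,\dots,C_\gamma$ with apex $0$ and half-angle $\pi/6$. Two vectors $y,z$ in the same cone make an angle less than $\pi/3$. If moreover $\|y\|\le\|z\|$, then
\[
\|y-z\|^2<\|y\|^2+\|z\|^2-\|y\|\|z\|\le\|z\|^2,
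\]
so $y\in\Ball_z$. This gives the fact on which both proofs rest:
\begin{equation}\label{eq:block}
\text{if $C_\ell$ contains $M$ points of $S$ of norm at most $r$, then $\cA_M(S)\cap C_\ell\subset\{z:\|z\|<r\}$.}
\end{equation}

\subsection{Proof of Lemma \ref{lem:moments}}

Condition on $X_1,\dots,X_n$ and $W_1$. The events $\{W_j=W_1\}$, $j\ge2$, are then independent, and each has probability at least $\eta$. Fix an integer $t\ge1$ and a cone $C_\ell$. List the units $j$ with $X_j-X_1\in C_\ell$ in order of distance from $X_1$.

If at least $M$ of the first $t$ are in the arm of unit $1$, then by \eqref{eq:K} and \eqref{eq:block} no later unit in the list has unit $1$ as a match. So the cone contributes more than $t$ to $K_M(1)$ with probability at most $\P(J<M)$, where $J$ is $\mathrm{Binomial}(t,\eta)$. This bound is trivially true if the list has at most $t$ entries. A union bound over the cones gives
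\[
\P\{K_M(1)>\gamma t\}\le\gamma\,\P(J<M)\le\gamma\,2^M\E[2^{-J}]=\gamma\,2^M(1-\eta/2)^t .
\]
The right side decays geometrically in $t$ and does not depend on $n$. \qed

\subsection{Proof of Lemma \ref{lem:limit}}

Let $g_w=e_wf_X$, so that $(X,W)$ has density $g_w(x)$ at $(x,w)$. Condition on $(X_a,W_a)=(x_a,w_a)$ for $a=1,2$. By bounded convergence, it suffices to prove the claim for almost all such values, with $\phi$ a function of the two counts and $|\phi|\le1$. We may therefore assume that $x_1\ne x_2$ and that $g_0,g_1$ are positive at both points. By the Lebesgue differentiation theorem, we may also assume that
\begin{equation}\label{eq:lebesgue}
\int_U\big|g_w(x_a+n^{-1/d}u)-g_w(x_a)\big|\dif u\to0
\end{equation}
for all $w,a$ and every ball $U$ centered at the origin.

By \eqref{eq:K} and dilation invariance, $K_M(a)=\kappa(S_a,S_a')$, where
\[
S_a=\{n^{1/d}(X_j-x_a):j\ne a,\ W_j=w_a\},\qquad S_a'=\{n^{1/d}(X_j-x_a):W_j\ne w_a\}.
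\]
Let $\Pi_1,\Pi_1',\Pi_2,\Pi_2'$ be independent homogeneous Poisson processes, with intensity $g_{w_a}(x_a)$ for $\Pi_a$ and $g_{1-w_a}(x_a)$ for $\Pi_a'$. Put $N_a=\kappa(\Pi_a,\Pi_a')$. A dilation turns the two intensities into $1$ and $\rho_{w_a}(x_a)$, so $N_a$ has the conditional law of $N$ given $(X,W)=(x_a,w_a)$. We must show that
\begin{equation}\label{eq:goal}
\E[\phi(K_M(1),K_M(2))]\to\E[\phi(N_1,N_2)].
\end{equation}

\noindent\textbf{Step 1: the sample in two windows.}
Fix $R>0$ and let $U=\{u:\|u\|\le2R\}$. Regard the restrictions of $S_1,S_1',S_2,S_2'$ to $U$ as one finite subset $\Xi_n$ of $\Omega$, the disjoint union of four copies of $U$. Define $\Xi$ in the same way from $\Pi_1,\Pi_1',\Pi_2,\Pi_2'$.

For large $n$, the windows $x_1+n^{-1/d}U$ and $x_2+n^{-1/d}U$ are disjoint. Units $1$ and $2$ then contribute nothing to $\Xi_n$. Each of the other $n-2$ units independently contributes at most one point, with sub-probability density $h_n/n$. Here $h_n(u)=g_w(x_a+n^{-1/d}u)$ on the copy of $U$ that belongs to window $a$ and arm $w$. By \eqref{eq:lebesgue}, $h_n$ converges in $L^1(\Omega)$ to the intensity $h$ of the Poisson process $\Xi$. So, for every bounded measurable $F$,
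\begin{equation}\label{eq:poisson}
\begin{aligned}
\E[F(\Xi_n)]&=\sum_{m=0}^{n-2}\binom{n-2}{m}\frac1{n^{m}}\Big(1-\frac1n\int_\Omega h_n\Big)^{n-2-m}\int_{\Omega^m}F(\{u_1,\dots,u_m\})\prod_{l=1}^mh_n(u_l)\dif u\\
&\to\sum_{m=0}^\infty\frac1{m!}\exp\Big(-\int_\Omega h\Big)\int_{\Omega^m}F(\{u_1,\dots,u_m\})\prod_{l=1}^mh(u_l)\dif u=\E[F(\Xi)].
\end{aligned}
\end{equation}
Indeed, each term converges, and the $m$th term is bounded by $\sup|F|\,(\sup_n\int h_n)^m/m!$.

\medskip\noindent\textbf{Step 2: the windows determine the counts.}
Call $S$ \emph{enclosing} if each of the $\gamma$ cones contains at least $M$ points of $S$ of norm at most $R$. This is a property of $S\cap U$. If it holds, then by \eqref{eq:block} both $\cA_M(S)$ and $\cA_M(S\cap U)$ lie in $\{\|z\|<R\}$. For such $z$ we have $\Ball_z\subset U$, so the two catchment areas coincide and
\[
\kappa(S,S')=\kappa(S\cap U,S'\cap U).
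\]
Let $H_n$ be the event that $S_1$ and $S_2$ are both enclosing, and $H$ the same event for $\Pi_1$ and $\Pi_2$. Two applications of \eqref{eq:poisson} give
\[
\E[\phi(K_M(1),K_M(2))\ind_{H_n}]\to\E[\phi(N_1,N_2)\ind_H],\qquad \P(H_n)\to\P(H).
\]
Therefore
\[
\limsup_{n\to\infty}\big|\E[\phi(K_M(1),K_M(2))]-\E[\phi(N_1,N_2)]\big|\le2\,\P(H^c).
\]
Each cone has infinite volume, so it almost surely contains infinitely many points of $\Pi_1$ and of $\Pi_2$. Hence $\P(H^c)\to0$ as $R\to\infty$, which proves \eqref{eq:goal}. \qed

\end{document}
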